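# A sharp Weyl lower bound for the damped wave equation with unbounded damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the non-real eigenvalues of the generator $G$ of the wave equation on $\mathbb R^d$ with a damping $a$ that tends to infinity. We show that their counting function $N(r)$ has the exact order $r^d|\{a<r\}|$ and that $\limsup N(r)/J(r)\ge1$, where $J$ is an explicit phase-space volume. The constant $1$ is optimal. No analyticity or homogeneity is assumed, and $G$ may have essential spectrum. In dimensions two and three, the damping only has to vary slowly on the scale of the wavelength and have sublevel sets of doubling volume. For radially growing dampings the result holds in every dimension, together with an asymptotic trace formula.

## 1. Introduction

For a semibounded self-adjoint operator with compact resolvent, the min-max principle both produces eigenvalues and counts them. Nothing comparable is available for non-self-adjoint operators. Their spectrum may be empty, and eigenvalues lying deep inside the pseudospectrum can be moved far by very small perturbations. Upper bounds on the number of eigenvalues often follow from Jensen's formula. Lower bounds usually require closeness to a self-adjoint operator [15], special coefficients, or a random perturbation [9].

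This paper deals with lower bounds for the generator $G$ of the damped wave equation
$$\partial_t^2u+2a(x)\partial_tu=(\Delta-q(x))u,\qquad t>0,\quad x\in\mathbb R^d,\tag{1.1}$$
where $a,q\ge0$ and $a(x)\to+\infty$ as $|x|\to+\infty$. For smooth damping on a compact manifold, the eigenvalues stay in a vertical strip and obey the Weyl law of the undamped problem [15, 18]. Unbounded damping changes this picture.

Freitas, Siegl and Tretter [6] showed that essential spectrum may fill $(-\infty,0]$, and that the rest of $\sigma(G)$ is an at most countable set of eigenvalues which can accumulate only there. Arifoski and Siegl [3] proved that, for $d=1$, the resolvent norm diverges as one moves into the left half-plane. Arnal [4] proved that it stays bounded at high frequencies in vertical strips, and sharp decay rates were obtained in [5]. The eigenvalues themselves were computed in [4, 6] for essentially monomial dampings, where a dilation reduces the problem to a self-adjoint one. For a general unbounded damping, as far as we know, neither their existence nor their number has been determined.

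The closest existence results concern the special potential $q=a^2$ with $a$ an elliptic polynomial, which arises in the study of analytic hypoellipticity. There, eigenvalues were found for $d=1$ in [16], and then by trace identities for $d$ even, for $d=3$ and for certain polynomials when $d=5,7$ [1, 10, 11]. Those arguments require the resolvent of $G$ to lie in a Schatten class, which is impossible in the presence of essential spectrum.

Our main result is Theorem 3.4. Let $N(r)$ be the number of eigenvalues with $\operatorname{Im}\lambda>0$ and $|\lambda|<r$, and let
$$v(r):=|\{a<r\}|,\qquad J(r):=\frac{\omega_d}{(2\pi)^d}\int_{\{a<r\}}(r^2-2ra+q)_+^{d/2}\,dx,\tag{1.2}$$
where $\omega_d$ is the volume of the unit ball. We prove that
$$N(r)\approx r^dv(r),\qquad \limsup_{r\to+\infty}\frac{N(r)}{J(r)}\ge1.$$
When $d\equiv2,3\pmod4$, the damping may oscillate, be anisotropic or grow exponentially. A one-dimensional example shows that this generality is not possible in all dimensions. In arbitrary dimension we assume that $a$ grows along rays and that $q$ is small compared with $a^2$. We then also obtain the trace formula
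$$\sum_{\operatorname{Im}\lambda>0}f(\lambda/r)=i^d\int_0^\infty f(-\mu/r)\,dJ(\mu)+o(J(r))$$
for holomorphic $f$ (Theorem 3.5). For elliptic polynomial dampings with weak polynomial potentials we find $N(r)\sim J(r)$, so the lower bound is attained.

The proof is an analysis of the quadratic operator $T(\lambda)=-\Delta+q+2\lambda a+\lambda^2$ for $\lambda=rz$ and $r\to+\infty$. It has the following steps.

1. In Proposition 4.2 we show that $(z+5)T(rz)$ has positive imaginary part up to a term of finite rank. The eigenvalues are therefore the zeros of a finite determinant, which we control all the way down to the essential spectrum.
2. In Proposition 4.3 we find the asymptotics of this determinant near the positive axis and, after adding a small absorption, near the whole real axis.
3. In Proposition 4.4 we continue the limit analytically from the positive to the negative axis. The continuation misses the limit found there by $2\pi i^{d+1}J$.
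4. In Proposition 4.5 we remove the absorption for radially growing dampings by a virial estimate.
5. In general, removing the absorption leaves two defect measures, both non-negative. When $d\equiv2,3\pmod4$ they have the wrong sign to account for the mismatch, which must then come from non-real eigenvalues.

Counting eigenvalues through finite-rank modifications and determinants goes back to Markus and Matsaev [15] and to Sjöstrand's local trace formula for resonances [17]. The positivity in Step 1 is in the spirit of Krein and Langer [13], and Step 4 adapts the commutator method for repulsive potentials [14].

Section 2 collects notation and background, and Section 3 states the results. The five steps are carried out in Section 4, and the theorems are deduced in Section 5. Section 6 contains the examples showing sharpness.

## 2. Notation and preliminaries

We write $z=z_1+iz_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, and set
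$$\mathbb D:=\{|z|<2\},\qquad\Omega:=\mathbb D\cap\{z_2>0\},\qquad\Sigma:=\{z_1\le0\le z_2\}.$$
Logarithms and powers are principal unless stated otherwise, and zeros and eigenvalues are repeated according to multiplicity. The singular values of a compact operator are denoted by $s_j(\cdot)$. Operator inequalities are meant in the form sense. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds with constants independent of the large parameter $r$.

### 2.1. Subharmonic functions

**Lemma 2.1.** *Let $C>0$ and $\varrho<2$. The subharmonic functions $U$ on $\Omega$ with $U\le C$ and $U(1+i)\ge-C$ form a relatively compact subset of $L^1(\Omega\cap\{|z|<\varrho\})$, and their norms are $\lesssim_\varrho C$.*

*Proof.* Relative compactness in $L^1_{\rm loc}(\Omega)$ is [12, Thm. 4.1.9]. Map $\Omega$ conformally onto the unit disc, sending $1+i$ to $0$. This map is bi-Lipschitz on $\Omega\cap\{|z|<\varrho\}$. The transplanted function $C-U$ is non-negative and superharmonic, so its means over circles about $0$ are at most $2C$. This bounds its integral and excludes concentration at the boundary. ∎

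Let $D$ be holomorphic in $\Omega$, $\varphi\in C_c^\infty(\mathbb D)$ and $\varepsilon>0$. Suppose that $D$ has a continuous logarithm $\log D$ on the part of the line $z_2=\varepsilon$ near $\operatorname{supp}\varphi$. Green's formula and the Cauchy–Riemann equations give
$$\int_{z_2>\varepsilon}\log|D|\,\Delta\varphi=2\pi\sum_{D(z)=0,\ z_2>\varepsilon}\varphi(z)+\int_{z_2=\varepsilon}\big(\operatorname{Im}\log D\;\partial_1\varphi-\operatorname{Re}\log D\;\partial_2\varphi\big)\,dz_1.\tag{2.1}$$

### 2.2. The damped wave equation

Let $\mathcal W$ be the completion of $C_c^\infty(\mathbb R^d)$ in the norm $(\|\nabla u\|^2+\|q^{1/2}u\|^2)^{1/2}$, and let
$$\mathcal V:=W^{1,2}(\mathbb R^d)\cap\operatorname{Dom}(a^{1/2})\cap\operatorname{Dom}(q^{1/2}).$$
The operator
$$G=\begin{pmatrix}0&I\\ \Delta-q&-2a\end{pmatrix},\qquad \operatorname{Dom}(G)=\{u\in\mathcal W\oplus\mathcal V:(\Delta-q)u_1-2au_2\in L^2\},$$
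is m-dissipative in $\mathcal W\oplus L^2$. A point $\lambda\notin(-\infty,0]$ belongs to $\sigma(G)$ if and only if
$$T(\lambda):=-\Delta+q+2\lambda a+\lambda^2:\mathcal V\to\mathcal V^*$$
is not invertible (see [7, Sec. 4], [6] and [4, Sec. 2.4]).

For such $\lambda$, the form of $e^{-i\arg\lambda/2}T(\lambda)$ is coercive on $\mathcal V$ up to a multiple of $\|u\|^2$. Since $a\to+\infty$, the embedding $\mathcal V\subset L^2$ is compact, so $T(\lambda)$ is Fredholm of index zero.

Taking first components identifies the Jordan chains of $G$ with the chains $T(\lambda)u^k+T'(\lambda)u^{k-1}+u^{k-2}=0$. Hence the algebraic multiplicities for $G$ and $T$ agree. By [8], multiplicities are unchanged under multiplication by an invertible holomorphic family, and for a finite-rank perturbation of the identity they are the orders of the zeros of its determinant.

We denote by $\Lambda$ the family of eigenvalues of $G$ with positive imaginary part. Dissipativity gives $\Lambda\subset\Sigma$. The other non-real eigenvalues are their conjugates.

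## 3. Assumptions and statement of the main results

The first assumption is in force throughout.

**Assumption 3.1.** The functions $a,q\in C^1(\mathbb R^d)$ are non-negative and, as $|x|\to+\infty$:

1. $a$ is unbounded: $a(x)\to+\infty$;
2. $a$ and $q$ vary slowly: $|\nabla a|=o(a^2)$ and $|\nabla q|=o(a^3)$;
3. $q$ is at most critical: $q\le(1+o(1))a^2$.

The second is used only where we say so.

**Assumption 3.2.** There is $\kappa>0$ such that, for large $|x|$:

1. $a$ grows along rays: $x\cdot\nabla a\ge\kappa a$;
2. $a$ has controlled growth: $|x||\nabla a|\lesssim a$ and $a(-x)\approx a(x)$;
3. $q$ is subcritical: $q+|x||\nabla q|=o(a^2)$.

The condition $a(-x)\approx a(x)$ follows from the gradient bound when $d\ge2$.

We call $v$ *doubling* if $v(2r)\lesssim v(r)$ for large $r$. Since
$$r^dv(r/4)\lesssim J(r)\lesssim r^dv(r),\qquad r\to+\infty,$$
we then have $J(r)\approx r^dv(r)$. Note also that $J$ is non-decreasing. Under Assumption 3.2 there is $\kappa'\ge\kappa$ such that
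$$(|x'|/|x|)^{\kappa}\lesssim a(x')/a(x)\lesssim(|x'|/|x|)^{\kappa'}\quad\text{for } |x'|\ge|x|\text{ large},\tag{3.1}$$
and in particular $v$ is doubling.

**Example 3.3.** Take $q=0$. Both assumptions hold for $\langle x\rangle^m$ with $m>0$, for non-negative elliptic polynomials, and for their non-negative compactly supported $C^1$ perturbations. Assumption 3.1 holds, with $v$ doubling, for $(2+\sin x_1)\langle x\rangle^m$, for $e^{|x|^2}$, and for $x_1^2+x_2^4$ on $\mathbb R^2$.

**Theorem 3.4.** *Let Assumption 3.1 hold.*

(i) *$N(r)$ is finite for every $r$, and $N(r)\lesssim r^dv(15r)$ as $r\to+\infty$.*

*Suppose in addition that either* (a) *$d\equiv2$ or $3\pmod4$, or* (b) *Assumption 3.2 holds.*

(ii) *If $a(x)\gtrsim|x|^\kappa$ for some $\kappa>0$ and large $|x|$, then $G$ has infinitely many non-real eigenvalues.*

(iii) *If $v$ is doubling, then*
$$N(r)\approx N(r)-N(r/2)\approx r^dv(r),\qquad r\to+\infty,\tag{3.2}$$
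*and*
$$\limsup_{r\to+\infty}\frac{N(r)}{J(r)}\ge1.\tag{3.3}$$

The bound (3.3) comes from the following trace formula.

**Theorem 3.5.** *Let Assumption 3.1 hold and let $v$ be doubling. There is $k>0$ such that the following holds, as $r\to+\infty$, for every $f$ holomorphic near $\Sigma$ with $|f|+|f'|\lesssim\langle z\rangle^{-k}$ on $\Sigma$.*

*In case* (a), *if $f\ge0$ and $f'\ge0$ on $(-\infty,0]$, then*
$$\operatorname{Re}\Big(i^{-d}\sum_{\lambda\in\Lambda}f(\lambda/r)\Big)\ge\int_0^\infty f(-\mu/r)\,dJ(\mu)-o(J(r)).\tag{3.4}$$
*In case* (b),
$$\sum_{\lambda\in\Lambda}f(\lambda/r)=i^d\int_0^\infty f(-\mu/r)\,dJ(\mu)+o(J(r)).\tag{3.5}$$

**Remark 3.6.** Theorem 3.4(i) rules out the accumulation of non-real eigenvalues on $(-\infty,0]$, a possibility left open in [6]. In case (b), the extra hypotheses in (ii) and (iii) hold automatically.

**Remark 3.7.** The integrand of $J(\mu)$ is supported where the potential of the Schrödinger operator $T(-\mu)$ is positive. Thus the non-real eigenvalues are counted by a classically *forbidden* region.

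## 4. The associated quadratic operator

For large $r$, put $\ell:=v(r)^{1/d}$ and $h:=(r\ell)^{-1}$, so that $h^{-d}=r^dv(r)$. A dilation by $\ell$ transforms $r^{-2}T(rz)$ into
$$T_r(z):=-h^2\Delta+q_r+2za_r+z^2,\qquad a_r(x):=\frac{a(\ell x)}r,\quad q_r(x):=\frac{q(\ell x)}{r^2}.$$
Assumption 3.1 gives, uniformly on $\mathbb R^d$ as $r\to+\infty$,
$$h|\nabla a_r|=o(1)(1+a_r)^2,\qquad h|\nabla q_r|=o(1)(1+a_r)^3,\qquad q_r\le a_r^2+o(1)(1+a_r)^2.\tag{4.1}$$
We call $r$ an *$M$-regular scale* if
$$v(tr)\le(Mt)^Mv(r/4),\qquad t\ge1.\tag{4.2}$$
If $v$ is doubling, all large $r$ are $M$-regular for some fixed $M$.

This section is devoted to the following identity.

**Theorem 4.1.** *Every sequence of $M$-regular scales tending to infinity has a subsequence along which*
$$h^d\sum_{\lambda\in\Lambda}\delta_{\lambda/r}\to\nu\ \text{ vaguely on }\mathbb D,\qquad h^dJ(r\mu)\to J_0(\mu),\quad0\le\mu<2.$$
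*The function $J_0$ is continuous, vanishes at $0$ and is strictly increasing on $(1/2,2)$. Put $B(\tau):=-2\pi i^{d+1}J_0(-\tau)$. There are $\widetilde U\in L^1_{\rm loc}(\mathbb D)$, vanishing outside $\Sigma$, and non-negative measures $\nu_0,\nu_1$ on $(-2,0]$ such that, for all $\varphi\in C_c^\infty(\mathbb D)$,*
$$\int\widetilde U\Delta\varphi=2\pi\int\varphi\,d(\nu+\nu_0)+\int\partial_2\varphi\,d\nu_1+\int_{-2}^0\big(\operatorname{Im}B\;\partial_1\varphi-\operatorname{Re}B\;\partial_2\varphi\big)\,d\tau.\tag{4.3}$$
*On each compact subset of $\mathbb D$, the masses of $|\widetilde U|$, $\nu_1$ and $|B|\,d\tau$ are bounded independently of the sequence. If Assumption 3.2 holds, then $\nu_0$ and $\nu_1$ are carried by $\{0\}$.*

### 4.1. Step 1: reduction to a matrix

Define
$$A_r:=-h^2\Delta+q_r+a_r,\qquad\Pi:=(14-A_r)_+,\qquad F_s(z):=(z+5)T_r(z)+is\Pi,\quad s\ge0.$$
Then $0\le\Pi\le14$, and $\Pi$ has finite rank $n_r$. For $z\in\Omega$,
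$$\operatorname{Im}F_0(z)=z_2\big(-h^2\Delta+q_r+2(2z_1+5)a_r+3z_1^2+10z_1-z_2^2\big).$$
Consequently
$$\operatorname{Im}F_s(z)\ge z_2(A_r-13)+s\Pi\ge z_2+(s-z_2)\Pi,\tag{4.4}$$
and $\operatorname{Im}F_s(z)\ge z_2$ if $z_1\ge1/2$.

We call the pair $(z,s)$ *dissipative* if $s\ge z_2$ or $z_1\ge1/2$. Since $F_s(z)$ has index zero, it is then invertible, with $\|F_s(z)^{-1}\|\le1/z_2$ in $L^2$. Whenever the inverse exists, we set
$$K_s(z):=\Pi^{1/2}F_s(z)^{-1}\Pi^{1/2}\quad\text{on }\operatorname{Ran}\Pi.$$

**Proposition 4.2.** *There is a holomorphic $n_r\times n_r$ matrix function $E$ on $\Omega$, with $\operatorname{Im}E(z)>-z_2$, such that $F_s(z)$ is invertible if and only if $E(z)+is$ is. In that case $K_s=(E+is)^{-1}$. The zeros of $\det E$ are the points $\lambda/r\in\Omega$ with $\lambda\in\Lambda$. Moreover,*
$$N(r)\lesssim n_r\lesssim r^dv(15r).\tag{4.5}$$

*Proof.* Let $0\ne f\in\operatorname{Ran}\Pi$ and $u:=F_3^{-1}\Pi^{1/2}f$. Then $u\neq0$, and (4.4) gives
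$$\operatorname{Im}\langle f,K_3f\rangle=\operatorname{Im}\langle F_3u,u\rangle>(3-z_2)\|K_3f\|^2.$$
Thus $K_3$ is invertible, $\|K_3\|\le1$, and $E:=K_3^{-1}-3i$ satisfies $\operatorname{Im}E>-z_2$. Furthermore,
$$D_s:=\det(F_sF_3^{-1})=\det\big(I-i(3-s)K_3\big)=\frac{\det(E+is)}{\det(E+3i)}.$$
The assertions about $E$ follow from this, the resolvent identity and Sub-section 2.2.

For $0\le s\le3$, set
$$U_{r,s}:=h^d\log|D_s|,\qquad L_r(z,s):=-ih^d\int_s^3\operatorname{tr}K_t(z)\,dt.\tag{4.6}$$
The function $L_r$ is defined wherever $F_t(z)$ is invertible for all $t\in[s,3]$, and there it is a continuous branch of $h^d\log D_s$. We have $U_{r,s}\le h^dn_r\log4$. Since $\|K_t(1+i)\|\le14$, we also have $U_{r,s}(1+i)\ge-42h^dn_r$. So Lemma 2.1 applies with $C=42h^dn_r$.

Choose $0\le\varphi\in C_c^\infty(\mathbb D)$ equal to $1$ on the unit disc, with $\partial_2\varphi=0$ near the real axis. The function $D_\varepsilon$ has no zeros with $z_2\le\varepsilon$. On the line $z_2=\varepsilon$, the eigenvalues of $E+i\varepsilon$ lie in the upper half-plane, so
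$$|\operatorname{Im}L_r(z,\varepsilon)|\le\pi h^dn_r.\tag{4.7}$$
Now (2.1) shows that $D_\varepsilon$ has $\mathcal O(n_r)$ zeros in the unit half-disc, uniformly for small $\varepsilon$. Letting $\varepsilon\to0$ and using Hurwitz's theorem, we obtain $N(r)\lesssim n_r$.

Finally, apply Neumann bracketing to $A_r$ with cubes of side $h$. Only cubes meeting $\{a_r<14\}$ contribute to $n_r$, and each contributes $\mathcal O(1)$. By (4.1), these cubes lie in $\{a_r<15\}$ for large $r$. Their number is therefore at most $r^dv(15r)$. ∎

### 4.2. Step 2: the semi-classical limit

From now on, $r$ runs through a sequence of $M$-regular scales, so $n_r\lesssim h^{-d}$. Note that $|\{a_r<t\}|=v(tr)/v(r)$. After passing to a subsequence, the images of Lebesgue measure under $x\mapsto(a_r(x),q_r(x))$ converge vaguely to a measure $\mathsf m$ in the variables $(\alpha,\beta)$. By (4.1) and (4.2),
$$\operatorname{supp}\mathsf m\subset\{\alpha\ge0,\ 0\le\beta\le\alpha^2\},\qquad\mathsf m(\{\alpha\le1/4\})\ge M^{-M}.$$
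The function $1_{\{\alpha<\mu\}}(\mu^2-2\mu\alpha+\beta)_+^{d/2}$ is continuous at every point of $\operatorname{supp}\mathsf m$. Hence $h^dJ(r\mu)$ converges to
$$J_0(\mu)=\frac{\omega_d}{(2\pi)^d}\int_{\{\alpha<\mu\}}(\mu^2-2\mu\alpha+\beta)_+^{d/2}\,d\mathsf m,$$
which has the properties stated in Theorem 4.1.

We introduce the symbols
$$W:=z^2+2z\alpha+\beta,\qquad p:=(z+5)(|\xi|^2+W),\qquad g:=(14-|\xi|^2-\alpha-\beta)_+,$$
and write $[\![\,\cdot\,]\!]:=(2\pi)^{-d}\iint_{\{g>0\}}\cdot\;d\xi\,d\mathsf m$. The inequalities of Step 1 also hold with $p+isg$ and $g$ in place of $F_s$ and $\Pi$.

**Proposition 4.3.** *For every dissipative pair $(z,s)$ with $s\le3$,*
$$h^d\operatorname{tr}K_s(z)\to\Big[\!\!\Big[\frac g{p+isg}\Big]\!\!\Big],\qquad L_r(z,s)\to L(z,s):=[\![\log(p+isg)-\log(p+3ig)]\!].\tag{4.8}$$
*If $0<s<3$ and $\varepsilon_r\to0^+$, the left-hand sides evaluated at $z=\tau+i\varepsilon_r$ converge, as distributions in $\tau\in(-2,2)$, to the right-hand sides evaluated at $z=\tau$. This remains true if $s$ is replaced by $s+\varepsilon_r$ on the left.*

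*Proof.* Fix large numbers $R$ and $R'$, and a real, $L^2$-normalised $\theta\in C_c^\infty(\{|x|<1\})$. The coherent states
$$\phi_{y,\xi}(x):=(R'h)^{-d/2}\,\theta\Big(\frac{x-y}{R'h}\Big)e^{i\xi\cdot x/h}$$
satisfy $I=(2\pi h)^{-d}\iint\langle\cdot,\phi_{y,\xi}\rangle\phi_{y,\xi}\,dy\,d\xi$. Let $Y$ be the part of this integral over the complement of $Z:=\{a_r(y)\le R,\ |\xi|\le R\}$. Then $0\le Y\le I$.

A normalised $u\in\operatorname{Ran}\Pi$ satisfies $\langle A_ru,u\rangle\le14$. Hence, by (4.1), for large $r$,
$$\langle Yu,u\rangle\le\int_{\{a_r\ge R/2\}}|u|^2+R^{-2}\big(\|h\nabla u\|^2+\|\nabla\theta\|^2\big)\lesssim R^{-1}.$$
It follows that $\|Y\Pi\|\lesssim R^{-1/2}$, and so $h^d|\operatorname{tr}(\Pi F_s^{-1}Y)|\lesssim R^{-1/2}/z_2$.

For $(y,\xi)\in Z$, evaluate the symbols at $(\alpha,\beta)=(a_r(y),q_r(y))$. By (4.1), $\phi_{y,\xi}$ is an approximate eigenvector of $A_r$ and of $T_r(z)$, with an error $\mathcal O_R(1/R')+o(1)$ that is uniform on $Z$. Since $t\mapsto(14-t)_+$ is Lipschitz, the same holds for $\Pi$, with eigenvalue $g$. It then holds for $F_s^{-1}$, with eigenvalue $(p+isg)^{-1}$.

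The volume of $Z$ is $\mathcal O_R(1)$ by (4.2). We conclude that
$$h^d\operatorname{tr}\big(\Pi F_s^{-1}(I-Y)\big)=(2\pi)^{-d}\iint_Z\frac{g}{p+isg}\,dy\,d\xi+\mathcal O_{R,z}(1/R')+o(1).$$
Letting $r$, $R'$ and $R$ tend to infinity in this order proves the first limit in (4.8). The second follows by dominated convergence.

For fixed $s>0$, both left-hand sides in (4.8) are holomorphic and uniformly bounded on $\Omega\cap\{z_2<s/2\}$, and their limits are continuous up to the real axis. For a bounded holomorphic $H$ and a test function $\psi$, the map $z_2\mapsto\int H(\tau+iz_2)\psi(\tau)\,d\tau$ has Lipschitz constant at most $\|H\|_\infty\|\psi'\|_1$. This gives the convergence at the boundary. The last assertion follows from $\partial_sK_s=-iK_s^2$. ∎

### 4.3. Step 3: continuation to the negative axis

The function $\log\big||\xi|^2+W\big|$ is locally integrable in $\xi$, uniformly for bounded $W$. Hence $L(\tau,s)$ converges boundedly on $(-2,2)$, as $s\to0^+$, to
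$$L(\tau):=[\![\log(p+i0)-\log(p+3ig)]\!].$$

**Proposition 4.4.** *The function $L(z,0)$, defined for $z_1>1/2$, extends to a holomorphic function $\Phi$ on $\Omega$. This extension is bounded in terms of $M$ and $d$, is continuous up to $(-2,2)$, and satisfies*
$$L(\tau)-\Phi(\tau)=\begin{cases}0,&\tau>0,\\B(\tau),&\tau<0.\end{cases}\tag{4.9}$$

*Proof.* On $\Omega$ we have $\operatorname{Im}(p+3ig)\ge g$. So $[\![\log(z+5)-\log(p+3ig)]\!]$ is holomorphic, bounded and continuous up to the axis. It remains to continue, for each $(\alpha,\beta)\in\operatorname{supp}\mathsf m$ with $\alpha+\beta<14$, the function
$$\psi(W):=\int_{|\xi|^2<14-\alpha-\beta}\log(|\xi|^2+W)\,d\xi.$$
It is holomorphic off $(-\infty,0]$ and continuous up to the cut from either side. If $\alpha\le2$, then $14-\alpha-\beta\ge8$, and therefore
$$\psi(W+i0)-\psi(W-i0)=2\pi i\,\omega_d|W|^{d/2},\qquad-8\le W\le0.\tag{4.10}$$

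Now $\operatorname{Im}W=2z_2(z_1+\alpha)$, so in $\Omega$ the number $W$ is real only on the line $z_1=-\alpha$. If this line meets $\Omega$, then $\alpha<2$ and $W=\beta-|z|^2\in[-4,0)$ on it. By (4.10) and Morera's theorem,
$$\psi_+(z):=\psi(W)+2\pi i\,\omega_d(-W)^{d/2}\,1_{\{z_1<-\alpha\}}$$
extends holomorphically across that line. Integrating $\psi_+$ against $(2\pi)^{-d}\mathsf m$ gives the required continuation.

Let $z\to\tau\in(-2,2)$. There are three cases.

- If $\tau>-\alpha$, then $\psi_+\to\psi(W+i0)$.
- If $\tau\le-\alpha$ and $W(\tau)\le0$, then $W(\tau)\ge-4$, and (4.10) gives the same limit.
- If $\tau<-\alpha$ and $W(\tau)>0$, then $-W$ approaches the negative axis from above, so $\psi_+\to\psi(W)+2\pi i\,\omega_d\,i^dW^{d/2}$.

Integration yields (4.9). ∎

### 4.4. Step 4: estimate near the real axis

**Proposition 4.5.** *Let Assumption 3.2 hold and let $0<\delta<1$. There is $c>0$ such that, for large $r$, the operator $F_s(z)$ is invertible whenever $s\ge0$, $z\in\Omega$, $|z_1|\ge\delta$ and $z_2\le ch$. If moreover $z_2=ch$, then*
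$$|L_r(z,0)-L_r(z,s)|\lesssim_\delta s^{1/16},\qquad0<s\le3.\tag{4.11}$$

*Proof.* By (3.1), $a\approx r$ on the sphere of radius $\ell$. Hence the functions $a_r$ and $|x||\nabla a_r|$ are locally bounded, and $a_r(x)\to+\infty$ as $|x|\to+\infty$, all uniformly in $r$. In addition, $x\cdot\nabla a_r\ge\kappa a_r-o(1)$, and $q_r+|x||\nabla q_r|\to0$ locally uniformly.

*The virial estimate.* Write $\varepsilon=z_2$. We claim that
$$\|T_r(z)u\|\ge10\varepsilon\|u\|.\tag{4.12}$$
For $z_1\ge\delta$, this follows by taking the real part of the form. Let $z_1=-\mu\le-\delta$, and suppose that $\|u\|=1$ and $\|T_r(z)u\|<10\varepsilon$. The imaginary and real parts of $\langle T_r(z)u,u\rangle$ give
$$\int a_r|u|^2\le7,\qquad\|h\nabla u\|^2\le29.$$
In particular, a fixed ball carries at least half of $\int|u|^2$.

Using a logarithmic cut-off, choose $b\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on this ball, with $|x||\nabla b|\le\kappa\delta^2/300$. Put
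$$X:=bx,\qquad w:=\operatorname{div}X+\kappa b,\qquad V:=q_r+\mu^2-2\mu a_r.$$
Since $u\in W^{2,2}_{\rm loc}$, integration by parts gives
$$\begin{aligned}\operatorname{Re}\big\langle(-h^2\Delta+V)u,\,2X\cdot\nabla u+wu\big\rangle&=h^2\!\int\Big(2\operatorname{Re}(DX\,\nabla u\cdot\nabla\bar u)+\kappa b|\nabla u|^2-\tfrac12\Delta w\,|u|^2\Big)\\&\quad+\int b\,(\kappa V-x\cdot\nabla V)|u|^2.\end{aligned}$$
Here $DX=bI+x\otimes\nabla b$, and $\kappa V-x\cdot\nabla V\ge\kappa\mu^2-o(1)$ on $\operatorname{supp}b$. So the right-hand side is at least $\kappa\delta^2/4$ for large $r$.

On the other hand, $(-h^2\Delta+V)u$ has norm $\mathcal O_\delta(\varepsilon)$ in $L^2(\operatorname{supp}b)$. The left-hand side is therefore $\mathcal O_\delta(\varepsilon/h)$. This is a contradiction if $c$ is small, and (4.12) follows.

We use (4.12) and $\|\Pi\|\le14$ for $s\le2\varepsilon$, and (4.4) for $s\ge2\varepsilon$. This shows that $F_s(z)$ is invertible for all $s\ge0$, with
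$$\|F_s(z)^{-1}\|\le1/\varepsilon,\qquad s\|K_s(z)\|\lesssim1.\tag{4.13}$$

*Comparison with a self-adjoint operator.* Now let $\varepsilon=ch$. Choose $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\{a_r\le15\}$ for all large $r$, and an open cube $Q\supset\operatorname{supp}\chi$. Let $P$ be the Dirichlet realisation of $T_r(z_1)$ in $Q$.

Let $E_0$ be the orthogonal projection onto $\operatorname{Ran}\Pi$, and let $S:=(1-\chi)E_0$. Functions in the range of $S$ are supported in $\{a_r\ge15\}$. Hence
$$15\|S\|\le\|A_rS\|\le\|SA_rE_0\|+\|[A_r,\chi]E_0\|\le14\|S\|+\mathcal O(h).$$
Thus $\|\Pi^{1/2}(1-\chi)\|\lesssim h$.

Let $u:=F_s^{-1}\Pi^{1/2}f$ with $\|f\|=1$. By (4.13), $\|u\|\lesssim1/h$ and $\|T_r(z)u\|\lesssim1$. Then (4.4), with $s=0$, gives $\|h\nabla u\|\lesssim1/h$. It follows that
$$\|(P+ih)\chi u\|\lesssim1,\qquad\|\Pi^{1/2}(1-\chi)u\|\lesssim1.$$
Since $K_sf=\Pi^{1/2}u$, we obtain
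$$s_j(K_s)\lesssim1+s_j\big((P+ih)^{-1}\big).\tag{4.14}$$

*Counting small eigenvalues.* For $h\le\eta\le1$, the operator $P$ has $\mathcal O(h^{-d}\eta^{1/8})$ eigenvalues in $[-\eta,\eta]$. To see this, use Dirichlet–Neumann bracketing with cubes of side $l\approx\eta^{1/2}$.

Cubes within distance $\eta^{1/4}$ of the origin contribute $\mathcal O(h^{-d}\eta^{d/4})$ in total. On each remaining cube, the potential oscillates by $\mathcal O(\eta^{1/4})$. For bounded $e$, the Dirichlet and Neumann counting functions of $-h^2\Delta$ on a cube are both
$$(2\pi)^{-d}\omega_d(l/h)^de_+^{d/2}+\mathcal O\big((l/h)^{d-1}\big).$$
The claim follows because $e_+^{d/2}$ is locally Hölder continuous of order $1/2$ and $h/l\lesssim\eta^{1/2}$.

Consequently $s_j((P+ih)^{-1})\lesssim1+(h^dj)^{-8}$. Taking a weighted geometric mean of the bounds (4.13) and (4.14), we find
$$s_j(K_s)\lesssim s^{-15/16}\big(1+(h^dj)^{-1/2}\big).$$
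Summing over $j\le n_r$ gives $h^d|\operatorname{tr}K_s|\lesssim s^{-15/16}$, and (4.11) follows from (4.6). ∎

### 4.5. Step 5: combining the estimates

*Proof of Theorem 4.1.* By (4.5) and Lemma 2.1, we may assume that the limit $\nu$ exists and that $U_{r,0}\to U$ in $L^1(\Omega\cap\{|z|<\varrho\})$ for every $\varrho<2$. Then $\Delta U=2\pi\nu$ in $\Omega$. By (4.8), $U=\operatorname{Re}\Phi$ for $z_1>1/2$. Since $\Lambda\subset\Sigma$, this equality extends to $z_1>0$. Thus
$$\widetilde U:=(U-\operatorname{Re}\Phi)1_\Omega$$
vanishes outside $\Sigma$.

For each $r$, choose $0<\varepsilon_r<1/r$ so small that two conditions hold:

- the norm of $U_{r,\varepsilon_r}-U_{r,0}$ in $L^1(\Omega\cap\{|z|<2-1/r\})$ is less than $1/r$;
- the finitely many zeros of $D_0$ can be matched injectively with zeros of $D_{\varepsilon_r}$ at distance less than $1/r$.

This is possible by Lemma 2.1 and Hurwitz's theorem. We apply (2.1) to $D_{\varepsilon_r}$ on the line $z_2=\varepsilon_r$, multiply by $h^d$, and pass to the limit in each term. Write $H_r(\tau,s):=L_r(\tau+i\varepsilon_r,s+\varepsilon_r)$.

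*The zeros.* As in the proof of (4.5), the zero-counting measures of $D_{\varepsilon_r}$, multiplied by $h^d$, are locally bounded in $\mathbb D$. By the choice of $\varepsilon_r$, any vague limit dominates $\nu$ and coincides with $\nu$ on $\Omega$. It is therefore $\nu+\nu_0$, with $\nu_0\ge0$ carried by the real axis.

*The argument.* For $\operatorname{Im}\zeta>0$ and $s>0$,
$$|\arg\zeta-\arg(\zeta+is)|\le\min\Big\{\frac\pi2,\frac s{|\zeta|}\Big\}\le\sqrt s-2\pi\operatorname{Im}\frac{\sqrt s}{\zeta+i\sqrt s}.$$
Summing over the eigenvalues of $E+i\varepsilon_r$, we get
$$|\operatorname{Im}H_r(\tau,0)-\operatorname{Im}H_r(\tau,s)|\lesssim\sqrt s-\sqrt s\,h^d\operatorname{Im}\operatorname{tr}K_{\sqrt s+\varepsilon_r}(\tau+i\varepsilon_r).$$
By Proposition 4.3, the right-hand side converges as a distribution to $\sqrt s+[\![sg^2/(p^2+sg^2)]\!]$. This tends boundedly to zero as $s\to0$, since $\{p=0\}$ is a null set. Hence $\operatorname{Im}H_r(\cdot,0)\to\operatorname{Im}L$ as distributions.

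*The modulus.* The functions $\operatorname{Re}H_r(\cdot,0)$ are uniformly bounded above. Apply (2.1) with $\varphi=z_2\psi(z_1)$ near the axis, where $\psi\ge0$. All other terms are bounded, so these functions are bounded in $L^1_{\rm loc}(-2,2)$.

Moreover, $\operatorname{Re}H_r(\tau,0)\le\operatorname{Re}H_r(\tau,s)$, because $|\zeta|\le|\zeta+is|$ in the upper half-plane. By Proposition 4.3, along a subsequence,
$$\operatorname{Re}H_r(\tau,0)\,d\tau\to\operatorname{Re}L(\tau)\,d\tau-\nu_1,\qquad\nu_1\ge0.$$

Altogether,
$$\int_\Omega U\Delta\varphi=2\pi\int\varphi\,d(\nu+\nu_0)+\int\partial_2\varphi\,d\nu_1+\int_{-2}^2\big(\operatorname{Im}L\;\partial_1\varphi-\operatorname{Re}L\;\partial_2\varphi\big)\,d\tau.\tag{4.15}$$
Subtract (2.1) for $D=e^\Phi$, with $\varepsilon\to0$, and use (4.9). This gives (4.3). The values of $\varphi$ and $\partial_2\varphi$ on the axis can be prescribed independently, so testing in the right half of $\mathbb D$ shows that $\nu_0$ and $\nu_1$ vanish on $(0,2)$. All the mass bounds above depend only on $M$, $d$ and the compact set.

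Finally, let Assumption 3.2 hold, and let $\varphi$ vanish for $|z|<2\delta$. Apply (2.1) instead to $D_0$ on the line $z_2=ch$. By Proposition 4.5, no zero in $\operatorname{supp}\varphi$ lies on or below this line. By (4.11) and Proposition 4.3, $L_r(\tau+ich,0)\to L(\tau)$ as distributions on $\delta<|\tau|<2$. We therefore obtain (4.15) without the terms in $\nu_0$ and $\nu_1$. Since $\delta$ is arbitrary, both measures are carried by $\{0\}$. ∎

## 5. The operator $G$

### 5.1. Proof of Theorem 3.5

Fix $M$ such that all large $r$ are $M$-regular, and let $k:=M+d+2$. For large $r$ and $R\ge1$, (4.2) and (4.5) give
$$N(Rr)+J(Rr)\lesssim R^{M+d}J(r).\tag{5.1}$$

Insert $\partial_2\varphi=i\partial_1\varphi-2i\bar\partial\varphi$ and $\Delta=4\partial\bar\partial$ in (4.3), and integrate by parts. For $\varphi$ supported in $|z|\le3/2$ we obtain
$$\int\varphi\,d\nu=i^d\int\varphi(-\mu)\,dJ_0(\mu)-\int\varphi\,d\nu_0-\frac i{2\pi}\int\partial_1\varphi\,d\nu_1+\mathcal O\big(\|\bar\partial\varphi\|_{C^1(\Sigma)}\big),\tag{5.2}$$
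with a constant independent of the sequence of scales.

Let $\chi\ge0$ be a smooth, radial, radially non-increasing cut-off, equal to $1$ for $|z|\le1$ and supported in $|z|\le3/2$. Take $\varphi(z)=\chi(z)f(Rz)$ near $\Sigma$. The error in (5.2) is then $\mathcal O(R^{1-k})$.

In case (a), $\varphi\ge0$ and $\partial_1\varphi\ge0$ on $(-2,0]$. Multiply (5.2) by $i^{-d}$ and take real parts. The two defect terms contribute
$$\int\varphi\,d\nu_0\ge0\quad\text{if }d\equiv2,\qquad\qquad\frac1{2\pi}\int\partial_1\varphi\,d\nu_1\ge0\quad\text{if }d\equiv3.$$
In case (b), assume first that $f(0)=f'(0)=0$. Then both defect terms vanish.

Apply these conclusions along arbitrary sequences of scales $Rr$. By (5.1), both the error in (5.2) and the error from removing $\chi$ are $\mathcal O(1/R)J(r)$. Letting $R\to+\infty$ proves (3.4). It also proves (3.5) when $f(0)=f'(0)=0$.

For general $f$, apply (3.5) to $f(z)z^2/(z-\delta)^2$ with $0<\delta<1$. On $\Sigma$, this function differs from $f$ by $\mathcal O(\min\{1,\delta/|z|\}|f(z)|)$. For large $r$, each side of (3.5) therefore changes by
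$$\mathcal O\big(N(\sqrt\delta\,r)+J(\sqrt\delta\,r)+\sqrt\delta\,J(r)\big)=\mathcal O\big(\sqrt\delta\,J(r)\big).$$
Letting $\delta\to0$ completes the proof. ∎

### 5.2. Proof of Theorem 3.4

Part (i) is (4.5).

We next show that, in cases (a) and (b), for each $M$,
$$N(r)-N(r/2)\gtrsim r^dv(r)\quad\text{for all large $M$-regular }r.\tag{5.3}$$
Otherwise, Theorem 4.1 provides a limit $\nu$ that vanishes on the annulus $1/2<|z|<1$. Then $\widetilde U$ is harmonic in the upper half of this annulus and vanishes on an open subset of it. So it vanishes almost everywhere in the annulus. From (4.3) we conclude that
$$\nu_1=\operatorname{Re}B\,d\tau,\qquad2\pi\nu_0=(\operatorname{Im}B)'\qquad\text{on }(-1,-1/2).$$
Each case now leads to a contradiction.

- If $d\equiv3\pmod4$, then $\operatorname{Re}B=-2\pi J_0(-\tau)<0$, whereas $\nu_1\ge0$.
- If $d\equiv2\pmod4$, then $\operatorname{Im}B=2\pi J_0(-\tau)$ is strictly decreasing, whereas $\nu_0\ge0$.
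- In case (b), both measures vanish on this interval, whereas $B$ is not constant.

This proves (5.3). Together with (i), it gives (3.2).

For (ii), choose $K>d/\kappa$, so that $v(r)r^{-K}\to0$. Given a large $r_0$, pick $r'\ge r_0$ at which $v(r)r^{-K}$ is at least half of its supremum over $[r_0,\infty)$. Then $v(tr')\le2t^Kv(r')$ for $t\ge1$. Hence $4r'$ is $M$-regular with $M$ depending only on $K$, and (5.3) shows that $N$ is unbounded.

It remains to prove (3.3). With $k$ as in Theorem 3.5, and $0<\delta<1$, $\eta>0$, put
$$w(\zeta):=(1+\zeta^\delta)^{-k/\delta},\qquad f(z):=w(\eta-z).$$
The function $f$ satisfies all the hypotheses of Theorem 3.5, so (3.4) holds in both cases. For $z\in\Sigma$ we have $|\arg(\eta-z)|\le\pi/2$ and $|\eta-z|\ge|z|$. Hence
$$|f(z)|\le\cos(\delta\pi/4)^{-k/\delta}\,w(|z|).$$
Also $f(-\mu)\ge w(\eta)w(\mu)$ for $\mu\ge0$. Since $\int w(t/r)\,dJ(t)\ge w(1)J(r)$, it follows that
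$$\int_0^\infty w(t/r)\,dN(t)\ge\big(w(\eta)\cos(\delta\pi/4)^{k/\delta}-o(1)\big)\int_0^\infty w(t/r)\,dJ(t).$$

Suppose that $N(t)\le\vartheta J(t)$ for all large $t$. As $w$ is decreasing, integration by parts bounds the left-hand side by $\vartheta\int w(t/r)\,dJ(t)+\mathcal O(1)$. Thus $\vartheta\ge w(\eta)\cos(\delta\pi/4)^{k/\delta}$. Letting $\eta\to0$ and then $\delta\to0$ gives $\vartheta\ge1$. ∎

## 6. Two examples

The first example shows that the constant in (3.3) is optimal in every dimension.

**Proposition 6.1.** *Let $a,q\ge0$ be polynomials on $\mathbb R^d$ with $\deg q\le\deg a=m$, where $m\ge2$. Suppose that the leading part $a_m$ of $a$ is positive away from $0$, and put*
$$\rho:=\frac{d(m+1)}m,\qquad\phi_*:=\frac{(m+2)\pi}{2(m+1)},\qquad\gamma:=\frac{\omega_d}{(2\pi)^d}\int(1-2a_m)_+^{d/2}\,dx.$$
*Then $\arg\lambda\to\phi_*$ as $|\lambda|\to+\infty$ in $\Lambda$, and $N(r)\sim J(r)\sim\gamma r^\rho$.*

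*Proof.* We use complex dilations as in [2]. For $\lambda=|\lambda|e^{i\phi}$ with $\pi/2\le\phi<\pi$, consider the family
$$T_\theta:=-\Delta+e^{2\theta}\big((q+2\lambda a)(e^\theta x)+\lambda^2\big):\mathcal V\to\mathcal V^*,$$
which is holomorphic in $\theta$. For real $\theta$, it is invertible if and only if $T(\lambda)$ is.

Let $\theta=-i\phi'/(m+2)$ with $0\le\phi'\le\phi$. The terms $-\Delta$, $e^{-i\phi'}q_m$ and $2\lambda e^{-i\phi'}a_m$, where $q_m\ge0$ is the part of $q$ of degree $m$, have forms with values in a common sector of opening $\phi<\pi$. The other terms are compact. So $T_\theta$ is Fredholm of index zero near this segment.

At $\phi'=\phi$, the form of $T_\theta$ equals
$$\mathfrak t[u]+|\lambda|^2e^{i\pi\phi/\phi_*}\|u\|^2+o(1)\big(\mathfrak t[u]+|\lambda|^2\|u\|^2\big),\qquad\mathfrak t[u]:=\|\nabla u\|^2+2|\lambda|\int a_m|u|^2,$$
as $|\lambda|\to+\infty$, uniformly in $\phi$. If $|\phi-\phi_*|\ge\delta>0$ and $|\lambda|$ is large, this operator is invertible. By the analytic Fredholm theorem, $T_\theta$ is then invertible for some real $\theta$, so $\lambda\notin\Lambda$. This proves the first claim.

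Assumption 3.2 holds, and $J(r)\sim\gamma r^\rho$ by scaling. Apply (3.5) to $f(z)=e^{\zeta z}$ with $\zeta=e^{i(\pi-\phi_*)}$. Since $\zeta^\rho=i^d$, the first claim and the bound $N(r)\lesssim r^\rho$ give
$$\sum_{\lambda\in\Lambda}e^{-|\lambda|/r}=\sum_{\lambda\in\Lambda}e^{\zeta\lambda/r}+o(r^\rho)=\big(\gamma\,\Gamma(\rho+1)+o(1)\big)r^\rho.$$
Karamata's Tauberian theorem yields $N(r)\sim\gamma r^\rho$. ∎

For $d=1$ and $a=x^2$, this gives $\phi_*=2\pi/3$ and $N(r)\sim(r/2)^{3/2}$, in agreement with the explicit eigenvalues in [4, Prop. 6.1].

The second example shows that Assumption 3.1 and doubling do not suffice in every dimension. It uses a known factorisation, recalled in [1].

**Example 6.2.** Let $d=1$, $a=1+x^2$ and $q=a^2+a'\ge0$. Assumption 3.1 holds and $v$ is doubling. However,
$$T(\lambda)=(\partial_x+a+\lambda)(-\partial_x+a+\lambda),$$
and neither of the functions $\exp(\pm\int_0^x(a+\lambda))$ is square integrable. The right factor maps $\mathcal V$ into $L^2$, so $T(\lambda)$ is injective for all $\lambda$. Hence $\Lambda$ is empty. The example also shows that $o(a^2)$ cannot be replaced by $\mathcal O(a^2)$ in Assumption 3.2.

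### 6.1. Further remarks

The function $J$ depends only on the joint distribution of $a$ and $q$. In dimensions two and three, Theorem 3.4 therefore shows that no admissible rearrangement of the coefficients in Proposition 6.1 can lower the Weyl constant. We do not claim that $N(r)/J(r)$ converges in general, and the instability results of [9] suggest that it need not.

Two cases are not decided here. One is $d\equiv0,1\pmod4$ for subcritical potentials without radial growth, where the signs of $\nu_0$ and $\nu_1$ give no contradiction. The other is a damping that grows more slowly than every power, such as $\log\langle x\rangle$, for which regular scales need not exist. Theorem 3.4(i) applies in both cases.
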